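\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{A short proof of Tutte's 3-flow conjecture for Cayley graphs on supersolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhou verified Tutte's $3$-flow conjecture for Cayley graphs on supersolvable groups with a noncyclic Sylow $2$-subgroup, and on groups with a derived subgroup of square-free order. We give a short proof of both theorems. It shows, more generally, that a nowhere-zero $3$-flow exists in every Cayley graph of valency at least four on a finite supersolvable group.
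\end{abstract}

\section{Introduction}
\label{sec:int}

Groups and graphs are finite throughout, and a graph may have parallel edges but no loops. We refer to \cite{BM} for graph theory and to \cite{R} for group theory.

Fix an orientation of a graph $\Ga$, and let $A$ be an abelian group. An \emph{$A$-flow} in $\Ga$ assigns an element of $A$ to each edge so that inflow equals outflow at every vertex. It is \emph{nowhere-zero} if no edge receives $0$. A \emph{$k$-flow} is a $\Z$-flow whose values have absolute value less than $k$. The orientation is immaterial, since we may reverse an edge and negate its value.

\begin{conj}[Tutte]
\label{conj}
A nowhere-zero $3$-flow exists in every $4$-edge-connected graph.
\end{conj}

Jaeger \cite{J} obtained a nowhere-zero $4$-flow under this hypothesis. A nowhere-zero $3$-flow was obtained for $8$-edge-connected graphs by Thomassen \cite{Th}, and for $6$-edge-connected graphs by Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}.

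A \emph{connection multiset} of a group $G$ is a multiset $X$ of nonidentity elements in which $x$ and $x^{-1}$ always have the same multiplicity. The \emph{Cayley graph} $\Cay(G,X)$ has vertex set $G$, and has one edge between $g$ and $h$ for each occurrence of $g^{-1}h$ in $X$. Its valency is $|X|$. We call an edge between $g$ and $gx$ an \emph{$x$-edge}.

The edge-connectivity of a connected simple Cayley graph equals its valency \cite{M}, so Conjecture \ref{conj} predicts a nowhere-zero $3$-flow in such a graph when the valency is at least four. Poto\v cnik, \v Skoviera and \v Skrekovski \cite{PSS} established this for abelian groups, and N\'an\'asiov\'a and \v Skoviera \cite{NS} for nilpotent groups. The next natural class is that of \emph{supersolvable} groups, which have a series of normal subgroups with cyclic factors. Here Zhang and Zhou \cite{ZZ} proved the following two theorems.

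\begin{theorem}
\label{sylow}
If $G$ is supersolvable and has a noncyclic Sylow $2$-subgroup, then every connected Cayley graph on $G$ of valency at least four admits a nowhere-zero $3$-flow.
\end{theorem}

\begin{theorem}
\label{derived}
If the derived subgroup $G'$ of a group $G$ has square-free order, then every Cayley graph on $G$ of valency at least four admits a nowhere-zero $3$-flow.
\end{theorem}

Ahanjideh and Kov\'acs have recently used Theorem \ref{derived} to treat simple Cayley graphs on solvable groups of twice square-free order \cite{AK1} and on certain groups of order $p^2n$ \cite{AK2}.

We give a short proof of Theorems \ref{sylow} and \ref{derived} by proving one statement that contains both. To our knowledge this statement is new.

\begin{theorem}
\label{main}
If $G$ is supersolvable and $X$ is a connection multiset of $G$ with $|X|\ge4$, then $\Cay(G,X)$ admits a nowhere-zero $3$-flow.
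\end{theorem}

Since parallel edges are allowed, ``supersolvable'' cannot be weakened to ``solvable'': a counterexample on $A_4$ is given in \cite{AK1}.

As in \cite{NS,ZZ}, we use quotients to reduce to a graph of valency five that is spanned by closed ladders, whose rail edges come from a normal subgroup $N$ of prime order. It then suffices to find a flow in the cubic graph formed by the non-rail edges that is nonzero off the rungs and on at least one rung of each ladder. This reduction goes back to \cite[Theorem 3.3]{ZZ} and \cite[Lemma 2.9]{AK1}. Cycles in which rungs alternate with other edges appear in \cite[Subcase 5.2]{ZZ}, and translates of a subgraph are used to reach all the ladders of particular graphs in \cite{AK1,AK2}.

Our new step is to write the required flow as an explicit formula in functions $G\to\{1,-1\}$, and to choose these functions by counting minus signs on the cosets of $N$. This replaces the subdivided ladders, the recursive gluing procedure and the construction in Lemma 4.10 of \cite{ZZ}. No earlier result on flows in Cayley graphs is assumed. We use only Tutte's theorem on modular flows, Hall's marriage theorem and textbook group theory.

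Section \ref{sec:basic} collects standard facts. Section \ref{sec:ladder} deals with closed ladders and Section \ref{sec:tech} with sign functions. The three theorems are proved in Section \ref{sec:proof}.

\section{Basic lemmas}
\label{sec:basic}

By a theorem of Tutte (see \cite[Theorem 21.3]{BM}), a graph has a nowhere-zero $3$-flow if and only if it has a nowhere-zero $\Z_3$-flow. From now on, \emph{flow} means $\Z_3$-flow. We write $f(u,v)$ for the value of $f$ on an edge directed from $u$ to $v$, so that $f(v,u)=-f(u,v)$. A flow in a subgraph is extended by zero to the whole graph.

\begin{lem}
\label{basic}
$\Cay(G,X)$ has a nowhere-zero flow in each of the following cases:
\begin{enumerate}
\item $|X|$ is even;
\item $|X|=3$ and $\Cay(G,X)$ is bipartite;
\item $X$ contains a connection multiset $Y$ such that $|X|-|Y|$ is even and $\Cay(G,Y)$ has a nowhere-zero flow;
\item $N$ is a normal subgroup disjoint from $X$, and $\Cay(G/N,X/N)$ has a nowhere-zero flow, where $X/N$ is the multiset $\{xN:x\in X\}$.
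\end{enumerate}
\end{lem}

\begin{proof}
For (i), decompose the graph into cycles and send $1$ around each. For (ii), send $1$ along every edge from one side to the other. For (iii), add the flow given by (i) in $\Cay(G,X\setminus Y)$. For (iv), which is \cite[Proposition 4.1]{NS}, pull the flow back along the covering of graphs induced by $g\mapsto gN$.
\end{proof}

\begin{lem}[{see \cite[Section 5.4]{R}}]
\label{group}
Let $G\ne1$ be supersolvable. Then:
\begin{enumerate}
\item all subgroups and quotients of $G$ are supersolvable;
\item every maximal subgroup of $G$ has prime index;
\item $G$ has a normal subgroup whose order is the largest prime divisor of $|G|$, and a normal subgroup whose index is the smallest prime divisor of $|G|$.
\end{enumerate}
\end{lem}

\section{Closed ladders}
\label{sec:ladder}

A \emph{closed ladder} is either a prism (two disjoint $n$-cycles with corresponding vertices joined, $n\ge3$) or a M\"obius ladder (a $2n$-cycle with opposite vertices joined, $n\ge2$). The $n$ joining edges are its \emph{rungs}, and the others are its \emph{rail edges}. In both cases the rungs can be listed cyclically as $e_1,\dots,e_n,e_{n+1}=e_1$, starting from any rung, so that the ladder is a union of $4$-cycles $C_1,\dots,C_n$, where $C_i$ contains $e_i$ and $e_{i+1}$, and each rail edge lies in exactly one $C_i$.

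The lemmas of this section are versions of results in \cite{NS,ZZ}. In particular, Lemma \ref{two} is essentially \cite[Lemma 4.8]{ZZ}.

\begin{lem}
\label{ladder}
Let $e$ be a rung of a closed ladder $L$.
\begin{enumerate}
\item $L$ has a flow that is nonzero on every edge other than $e$.
\item Let $f$ be a flow in a graph containing $L$. If $f$ is zero on the rail edges of $L$ and nonzero on $e$, then $L$ has a flow $\varphi$ such that $f+\varphi$ is nonzero on every edge of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1=e$, and send $1$ around each of $C_1,\dots,C_n$ in turn. For $i\ge2$, the direction of $C_i$ can be chosen to reinforce or to cancel the contribution of $C_{i-1}$ on $e_i$. So $L$ has a flow $\varphi$ that is nonzero on all rail edges and whose zeros among $e_2,\dots,e_n$ are prescribed arbitrarily. This gives (i).

For (ii), let $\varphi$ vanish on exactly those of $e_2,\dots,e_n$ on which $f$ does not. Then $f+\varphi$ and $f-\varphi$ are both nonzero on all edges of $L-e$. Their sum $2f$ is nonzero on $e$, so one of them is nonzero on $e$ too.
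\end{proof}

Let $z$ be an involution of $G$. A \emph{rail pair} for $z$ is a set $A=A^{-1}$ of two distinct elements of $G\setminus\{1,z\}$ such that $zAz=A$.

\begin{lem}
\label{pair}
If $A$ is a rail pair for $z$, then the components of $\Cay(G,A\cup\{z\})$ are closed ladders whose rungs are the $z$-edges.
\end{lem}

\begin{proof}
$\Cay(G,A)$ is a disjoint union of cycles of length at least three. Since $zAz=A$, the map $g\mapsto gz$ is an automorphism of this graph of order two. It fixes no vertex, and it reverses no edge because $z\notin A$. Hence it either swaps a given cycle with another one, giving a prism, or acts on it as a half-turn, giving a M\"obius ladder.
\end{proof}

\begin{lem}
\label{two}
If $X$ is the multiset union of $\{z\}$ and two rail pairs $A,B$ for $z$, then $\Cay(G,X)$ has a nowhere-zero flow.
\end{lem}

\begin{proof}
Call the components of $\Cay(G,A\cup\{z\})$ and $\Cay(G,B\cup\{z\})$ the $A$-ladders and the $B$-ladders. Each ladder has at least two rungs, and each rung lies in exactly two ladders. By Hall's theorem we can choose a rung $e_L$ in each ladder $L$ so that the chosen rungs are distinct. In each $A$-ladder $L$ take a flow that is nonzero except possibly on $e_L$. The sum of these flows is nonzero on $e_L$ for every $B$-ladder $L$. Now apply Lemma \ref{ladder}(ii) to each $B$-ladder.
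\end{proof}

\section{Technical lemmas}
\label{sec:tech}

In this section $N$ is a normal subgroup of $G$ of odd prime order $p$. A \emph{sign function} is a map $\alpha:G\to\{1,-1\}$. It is \emph{$K$-invariant}, for a subgroup $K$, if it is constant on each left coset of $K$. It is \emph{$(u,v)$-alternating}, for involutions $u$ and $v$, if $\alpha(gu)=\alpha(gv)=-\alpha(g)$ for all $g\in G$. Multiplying a $(u,v)$-alternating function by a $\gen{u,v}$-invariant one gives another $(u,v)$-alternating function.

\begin{lem}
\label{dihedral}
Let $u$ and $v$ be involutions of $G$.
\begin{enumerate}
\item There is an $N$-invariant $(u,v)$-alternating sign function.
\item Conjugation by $u$ inverts every element of $\gen{u,v}$ of order greater than two. In particular, if $u$ centralizes $N$, then $\gen{u,v}\cap N=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The graph $\Cay(G/N,\{uN,vN\})$ is a union of two perfect matchings, so it is bipartite. A proper $2$-coloring of it gives (i). For (ii), $u$ inverts $uv$, and the elements of $\gen{u,v}$ outside $\gen{uv}$ are involutions.
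\end{proof}

\begin{lem}
\label{count}
Let $K$ be a subgroup with $K\cap N=1$, and let $k:G\to\{0,1,\dots,p\}$ be constant on each left coset of $KN$. Then some $K$-invariant sign function takes the value $-1$ exactly $k(g)$ times on $gN$, for every $g\in G$.
\end{lem}

\begin{proof}
A coset $gKN$ consists of $p$ left cosets of $K$, and each of these meets every coset of $N$ in $gKN$ exactly once. Give the sign $-1$ to $k(g)$ of them and the sign $1$ to the rest.
\end{proof}

\begin{lem}
\label{separate}
Suppose that $G$ is supersolvable and that $p$ is the largest prime divisor of $|G|$. Let $K$ be a subgroup with $K\cap N=1$, and let $y\notin K$ satisfy $G=\gen{K,y,N}$. Then there is a $K$-invariant sign function $\tau$ such that every coset of $N$ contains an element $h$ with $\tau(h)\ne\tau(hy)$.
\end{lem}

\begin{proof}
If $KN=G$, let $\tau$ be $-1$ exactly on $K$. Every coset of $N$ contains some $h\in K$, and $hy\notin K$.

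Otherwise $KN$ lies in a maximal subgroup $M$, and $y\notin M$. The index of $M$ is prime, hence at most $p$. Label the left cosets of $M$ with distinct numbers from $\{0,1,\dots,p\}$, let $k(g)$ be the label of $gM$, and take $\tau$ from Lemma \ref{count}. Since $gM\ne gyM$, the function $\tau$ has different numbers of minus signs on $gN$ and on $gyN=(gN)y$. So $\tau(h)\ne\tau(hy)$ for some $h\in gN$.
\end{proof}

\section{Proof of Theorems \ref{sylow}, \ref{derived} and \ref{main}}
\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose a counterexample $\Cay(G,X)$ with $|G|$ minimum and, subject to this, $|X|$ minimum. By Lemma \ref{basic}(i) and (iii), $|X|=5$. All components are isomorphic to $\Cay(\gen X,X)$, so $G=\gen X$. Counted with multiplicity, the number of involutions in $X$ is odd; in particular $|G|$ is even.

By Lemma \ref{basic}(ii) and (iii), no connection multiset $Y\subseteq X$ of size three has a bipartite Cayley graph. It follows that no involution is repeated in $X$. Otherwise $X$ would contain $\{z,z,x\}$ with $z$ and $x$ involutions, and $\Cay(G,\{z,z,x\})$ is bipartite, being a union of two perfect matchings with one of them doubled.

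Let $p$ be the largest prime divisor of $|G|$, and let $N$ be a normal subgroup of order $p$. By minimality and Lemma \ref{basic}(iv), $X$ contains a generator $b$ of $N$. If $p=2$, then $b$ is central and the rest of $X$ splits into two rail pairs for $b$, contrary to Lemma \ref{two}. So $p$ is odd. Let $Y$ be the connection multiset of size three obtained by removing $b$ and $b^{-1}$ from $X$. Since $\Cay(G,Y)$ is not bipartite,
\begin{equation}
\label{nochar}
\text{no homomorphism $\chi:G\to\{1,-1\}$ maps every element of $Y$ to $-1$.}
\end{equation}
In particular, \emph{some element of $Y$ does not invert $b$}, for otherwise $g^{-1}bg=b^{\chi(g)}$ would define such a homomorphism on $G=\gen{Y,b}$.

Any involution $z\in Y$ satisfies $zbz=b^{\pm1}$, so $\{b,b^{-1}\}$ is a rail pair for $z$. The components of $\Cay(G,\{b,b^{-1},z\})$ are therefore closed ladders, each containing a coset of $N$. By Lemma \ref{ladder}(ii), applied to each of them, we reach a contradiction as soon as we find an involution $z\in Y$ and a flow $f$ in $\Cay(G,Y)$ such that
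\begin{equation}
\label{goal}
\begin{gathered}
\text{$f$ is nonzero on every edge that is not a $z$-edge, and}\\
\text{every coset of $N$ contains an element $h$ with $f(h,hz)\ne0$.}
\end{gathered}
\end{equation}
In the formulas for $f$ below, signs are read in $\Z_3$.

\medskip
\textsf{Case 1.} $Y=\{x,y,z\}$ consists of three involutions.
\smallskip

One of them, say $z$, centralizes $b$, so $\gen{y,z}\cap N=1$ by Lemma \ref{dihedral}(ii). By Lemma \ref{dihedral}(i), there are $N$-invariant sign functions $\alpha$ and $\beta_0$ that are $(x,z)$-alternating and $(y,z)$-alternating, respectively. Take $\tau$ from Lemma \ref{count} with $K=\gen{y,z}$ and $k\equiv1$. Then $\beta=\beta_0\tau$ is $(y,z)$-alternating and takes both signs on every coset of $N$. Put
\[
f(g,gx)=\alpha(g),\qquad f(g,gy)=\beta(g),\qquad f(g,gz)=-\alpha(g)-\beta(g).
\]
Each value changes sign when its edge is reversed, and the three values sum to zero, so $f$ is a flow. Every coset of $N$ contains an element $h$ with $\beta(h)=\alpha(h)$, and then $f(h,hz)\ne0$. Thus \eqref{goal} holds.

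\medskip
\textsf{Case 2.} $Y=\{y,y^{-1},z\}$, where $y$ has order greater than two and $z$ is an involution.
\smallskip

For a sign function $\sigma$, put
\[
f(g,gy)=\sigma(gy),\qquad f(g,gy^{-1})=-\sigma(g),\qquad f(g,gz)=\sigma(g)-\sigma(gy).
\]
The first two formulas agree under reversal of an edge, and the three values sum to zero. So $f$ is a flow provided that $f(gz,g)=-f(g,gz)$, that is,
\[
\sigma(g)+\sigma(gz)=\sigma(gy)+\sigma(gzy)\qquad\text{for all }g\in G.
\]
This holds if $\sigma$ is $\gen{zy}$-invariant, since then $\sigma(gzy)=\sigma(g)$ and $\sigma(gy)=\sigma(gz\cdot zy)=\sigma(gz)$. It also holds if $\sigma$ is $(z,v)$-alternating, where $v=y^{-1}zy$, since then both sides are zero. To obtain \eqref{goal}, it remains to find $\sigma$ of one of these two kinds such that
\begin{equation}
\label{sep}
\text{every coset of $N$ contains an element $h$ with $\sigma(h)\ne\sigma(hy)$.}
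\end{equation}

By Lemma \ref{two}, $\{y,y^{-1}\}$ is not a rail pair for $z$, so $zyz\ne y^{\pm1}$. Hence $y\notin\gen{zy}$, as otherwise $y$ and $z$ would commute, and $y\notin\gen{z,v}$ by Lemma \ref{dihedral}(ii). Each of these two subgroups generates $G$ together with $y$ and $N$. So Lemma \ref{separate} applies to either of them whenever it meets $N$ trivially.

\medskip
\textsf{Subcase 2.1.} $z$ inverts $b$.
\smallskip

Then $y$ does not invert $b$, so $zy$ does not commute with $b$, and $\gen{zy}\cap N=1$. Lemma \ref{separate} gives a $\gen{zy}$-invariant $\sigma$ satisfying \eqref{sep}.

\medskip
\textsf{Subcase 2.2.} $z$ centralizes $b$.
\smallskip

Now $K=\gen{z,v}$ meets $N$ trivially, by Lemma \ref{dihedral}(ii). By Lemma \ref{group}(iii), there is a surjective homomorphism $\chi:G\to\{1,-1\}$. As $\chi(b)=1$, it follows from \eqref{nochar} that exactly one of $\chi(y)$ and $\chi(z)$ is $-1$.

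If $\chi(z)=-1$, then $\chi$ is $(z,v)$-alternating and $\chi(hy)=\chi(h)$ for all $h$. With $\tau$ from Lemma \ref{separate}, the function $\sigma=\chi\tau$ is $(z,v)$-alternating and satisfies \eqref{sep}.

If $\chi(y)=-1$, then $KN\le\ker\chi$. Take $\tau$ from Lemma \ref{count} with $k=(1-\chi)/2$, and let $\alpha$ be $N$-invariant and $(z,v)$-alternating. Then $\sigma=\alpha\tau$ is $(z,v)$-alternating, and it is constant on $gN$ if and only if $\chi(g)=1$. So it is constant on exactly one of $gN$ and $(gN)y$, which gives \eqref{sep}.

\smallskip
In every case \eqref{goal} holds, so there is no counterexample.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{sylow} and \ref{derived}]
Theorem \ref{sylow} is a special case of Theorem \ref{main}. For Theorem \ref{derived}, recall that a group of square-free order is solvable \cite[10.1.10]{R}, and take a chief series of $G$ through $G'$. The factors below $G'$ are elementary abelian of square-free order, so they have prime order. So do the factors above $G'$, because $G/G'$ is abelian. Hence $G$ is supersolvable, and Theorem \ref{main} applies.
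\end{proof}

\end{document}
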